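\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\m}{\mathbf}
\newcommand{\rd}{/}
\newcommand{\ld}{\backslash}
\newcommand{\jn}{\mathbin{\vee}}
\newcommand{\mt}{\mathbin{\wedge}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\RL}{\mathsf{RL}}
\newcommand{\IRL}{\mathsf{IRL}}
\newcommand{\CIRL}{\mathsf{CIRL}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\FL}[1]{\ensuremath{\mathrm{FL_{#1}}}}
\DeclareMathOperator{\cl}{cl}
\tikzset{el/.style={circle,draw=black,fill=black,minimum size=4pt,inner sep=0pt}}

\title{The Full Lambek Calculus with contraction\\ does not have the Craig interpolation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
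\begin{document}
\maketitle

\begin{abstract}
We prove that Craig interpolation fails for the Full Lambek Calculus with contraction. Among the basic substructural logics given by exchange, weakening, and contraction, it is the only one for which this happens. The failure persists in the idempotent, involutive, and multiplicative settings. We also prove that exactly three logics given by knotted rules, and exactly three logics given by weakening together with arbitrary simple structural rules, have Craig interpolation.
\end{abstract}

A \emph{residuated lattice} is a lattice equipped with a monoid operation $\cdot$, its unit $1$, and operations $\ld$ and $\rd$ for which the conditions $ab\leq c$, $b\leq a\ld c$, and $a\leq c\rd b$ are equivalent. It is \emph{pointed} if it carries a further constant $0$. A pointed residuated lattice is \emph{involutive} if the maps $x\mapsto x\ld 0$ and $x\mapsto 0\rd x$ are mutually inverse, and \emph{cyclic} if they coincide. In terms, products bind more strongly than residuals, and residuals more strongly than $\mt$ and $\jn$.

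Varieties of pointed residuated lattices correspond to axiomatic extensions of the Full Lambek Calculus (FL); see \cite{GJKO07}. The rules of exchange (e), contraction (c), and mingle (m) correspond to the algebras being \emph{commutative}, \emph{square-increasing} ($x\leq x^2$), and \emph{square-decreasing} ($x^2\leq x$), respectively. Algebras with the last two properties are \emph{idempotent}. Weakening (w) corresponds to being \emph{integral} ($x\leq 1$) and satisfying $0\leq x$. We write $\RL$, $\IRL$, and $\CIRL$ for the varieties of all, all integral, and all commutative integral residuated lattices. The integral square-increasing residuated lattices are those satisfying $xy\approx x\mt y$, and form the variety $\Br$ of \emph{Brouwerian algebras}.

Let $\alpha\leq\beta$ be an inequality that holds in a variety $\V$. An \emph{interpolant} for it is a term $\delta$, all of whose variables occur in both $\alpha$ and $\beta$, such that
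\[
\V\models\alpha\leq\delta\qquad\text{and}\qquad\V\models\delta\leq\beta.
\]
If every such inequality has an interpolant, then $\V$ and the corresponding logic have the \emph{Craig interpolation property} (CIP).

Adding some of the rules (e), (w), and (c) to FL produces seven logics. Six of them, namely FL, \FL{e}, \FL{w}, \FL{ew}, \FL{ec}, and intuitionistic logic, are known to have the CIP by Maehara's method; see \cite{OK85} and \cite[Chapter~5]{GJKO07}. For the seventh, \FL{c}, cut elimination requires contraction of sequences of formulas \cite{BO96}, and Maehara's induction breaks down when a contracted sequence straddles the boundary of the chosen partition. To our knowledge, the CIP for \FL{c} has been neither proved nor refuted. The general positive results of \cite{ATJ} assume exchange, the negative results of \cite{Urq93,MM12} concern distributive logics, and \cite{FMS} treats deductive interpolation; see \cite{Fus25,Met25} for surveys. The closest earlier result is due to Jipsen and Santschi \cite{JS25}, who found a span of finite idempotent residuated lattices with no amalgam in $\RL$. This alone does not decide the question: $\RL$ contains their span and has the CIP. We show that contraction allows the computation behind their counterexample to be expressed by a single inequality, and that this inequality has no interpolant. We then classify the varieties with the CIP in two infinite families given by structural rules.

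All our negative results use the easy half of the connection between the CIP and superamalgamation, which goes back to Maksimova \cite{Mak77}. By a \emph{span} in $\V$ we mean two members of $\V$ with a common subalgebra $\m A$. Evaluate $\alpha$ in one of them and $\beta$ in the other, giving their common variables the same values in $A$. Then an interpolant takes the same value in both algebras, so
\begin{equation}\label{test}
\text{some element of $A$ is above the value of $\alpha$ and below the value of $\beta$.}\tag{$\ast$}
\end{equation}
The terms $\alpha$ and $\beta$ will never contain $0$, and $0$ may be interpreted as any element of $A$. Thus our proofs for varieties of residuated lattices apply equally to the pointed varieties defined by the same equations. We specify a finite residuated lattice by its order and product, with the convention that the least element $\bot$ is a zero for the product. The residuals exist as soon as the product distributes over binary joins.

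\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[el,label=right:$\top$] (t) at (0,1.6) {};
\node[el,label=right:$1$] (u) at (0,0.8) {};
\node[el,label=right:$\bot$] (o) at (0,0) {};
\draw (t)--(u)--(o);
\node at (0,-0.7) {$\m A$};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}
\node[el,label=right:$\top$] (t) at (0,2.4) {};
\node[el,label=right:$a$] (a) at (0,1.6) {};
\node[el,label=left:$1$] (u) at (-0.7,0.8) {};
\node[el,label=right:$b$] (b) at (0.7,0.8) {};
\node[el,label=right:$\bot$] (o) at (0,0) {};
\draw (t)--(a)--(u)--(o)--(b)--(a);
\node at (0,-0.7) {$\m B$};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}
\node[el,label=right:$\top$] (t) at (0,1.6) {};
\node[el,label=left:$c$] (c) at (-0.8,0.8) {};
\node[el,label=left:$1$] (u) at (0,0.8) {};
\node[el,label=right:$d$] (d) at (0.8,0.8) {};
\node[el,label=right:$\bot$] (o) at (0,0) {};
\draw (t)--(c)--(o)--(d)--(t)--(u)--(o);
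\node at (0,-0.7) {$\m C$};
\end{tikzpicture}
\caption{The span of Jipsen and Santschi \cite{JS25}, used in Theorem~\ref{t:contraction}. All three algebras are idempotent. In $\m B$ we have $ab=ba=b\top=b$ and $a\top=\top a=\top b=\top$. The algebra $\m C$ is commutative, with $c\top=c$, $d\top=d$, and $cd=\bot$.}
\label{f:span}
\end{figure}

\begin{theorem}\label{t:contraction}
The CIP fails for square-increasing residuated lattices and for idempotent residuated lattices, and likewise for \FL{c} and \FL{cm}. More generally, it fails for every variety that contains the algebras of Figure~\ref{f:span} and satisfies
\begin{equation}\label{neg}
(x\mt 1)(y\mt 1)\approx(y\mt 1)(x\mt 1).\tag{$\ast\ast$}
\end{equation}
\end{theorem}

\begin{proof}
Any inequality $x\leq x^n$ with $n\geq 2$ implies \eqref{neg}, since for $u,v\leq 1$ it gives $uv\leq(uv)^n\leq uvuv\leq vu$. So it suffices to prove the last statement. Put
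\begin{align*}
\gamma&=z\rd px, & \sigma&=1\mt(1\jn\gamma)\rd p, & \alpha&=\sigma\cdot(x\mt p),\\
\eta&=p\mt y\rd p, & \tau&=1\mt p\eta, & \beta&=\tau\ld(y\jn z).
\end{align*}
The common variables of $\alpha$ and $\beta$ are $p$ and $z$. By \eqref{neg},
\[
\tau\sigma=\sigma\tau\leq\bigl((1\jn\gamma)\rd p\bigr)p\eta\leq(1\jn\gamma)\eta=\eta\jn\gamma\eta.
\]
Using $\eta\leq y\rd p$ for the first joinand and $\eta\leq p$ for the second, we obtain
\[
\tau\alpha\leq\eta(x\mt p)\jn\gamma\eta(x\mt p)\leq(y\rd p)p\jn\gamma px\leq y\jn z.
\]
Hence $\alpha\leq\beta$ holds in the variety.

Now let $p=\top$ and $z=\bot$. In $\m C$, with $x=d$, we have
\[
\gamma=\bot\rd d=c,\qquad\sigma=1\mt\top\rd\top=1,\qquad\alpha=d.
\]
In $\m B$, with $y=b$, we have
\[
\eta=b\rd\top=b,\qquad\tau=1\mt\top b=1,\qquad\beta=b.
\]
The only element of $A$ above $d$ is $\top$, and the only one below $b$ is $\bot$. By \eqref{test}, there is no interpolant.
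\end{proof}

\begin{remark}
The calculation with $(1\jn\gamma)\eta$ follows the one in \cite{JS25} that forces $d\leq b$ in an amalgam. The new ingredients are $\sigma$ and $\tau$, which record the relations $\top=1\jn c$ and $1\leq\top b$. In $\tau\alpha$ they stand in the wrong order to interact, and contraction is used only to swap them.
\end{remark}

The same inequality settles the involutive case. We use a version of the reflection construction, which originates with Meyer and was extended to non-commutative algebras by Galatos and Raftery \cite{GR04}.

\begin{theorem}\label{t:involutive}
The CIP fails for (cyclic) involutive square-increasing residuated lattices.
\end{theorem}

\begin{proof}
For a residuated lattice $\m R$, let $R'=\{r'\mid r\in R\}$ be a disjoint copy of $R$ with the dual order, and let $R^*$ be the ordinal sum $\{\bot^*\}<R<R'<\{\top^*\}$. Extend the product by making $\bot^*$ a zero and setting
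\[
rs'=(s\rd r)',\qquad s'r=(r\ld s)',\qquad r's'=\top^*,\qquad u\top^*=\top^*u=\top^*
\]
for $r,s\in R$ and $u\neq\bot^*$. This product is associative. The only cases needing a calculation have exactly one primed factor, and they are the identities $(s\rd t)\rd r=s\rd rt$, $t\ld(r\ld s)=rt\ld s$, and $t\ld(s\rd r)=(t\ld s)\rd r$ of $\m R$.

Let $\neg$ interchange $r$ with $r'$ and $\bot^*$ with $\top^*$. Then $uv\leq\neg w$ holds exactly when one of $u,v,w$ is $\bot^*$, or all three lie in $R$, or $(u,v,w)$ is a cyclic shift of a triple $(r,t,s')$ with $rt\leq s$ in $\m R$. This condition is invariant under cyclic shifts. Hence the residuals exist and are given by $w\rd v=\neg(v\cdot\neg w)$ and $u\ld w=\neg(\neg w\cdot u)$, and with $0=1'$ we obtain a cyclic involutive residuated lattice $\m R^*$. Its residuals extend those of $\m R$, and it is square-increasing if $\m R$ is.

For the algebras of Figure~\ref{f:span}, $\m A^*$ is a common subalgebra of $\m B^*$ and $\m C^*$. The terms $\alpha$ and $\beta$ from the previous proof still take the values $d$ and $b$. The only elements of $A^*$ below $b$ are $\bot$ and $\bot^*$, and neither is above $d$, so \eqref{test} fails.
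\end{proof}

The inequality used so far involves both lattice operations. A different span shows that they can be avoided, so interpolation already fails for the multiplicative Lambek calculus with contraction.

\begin{theorem}\label{t:multiplicative}
There is an inequality in the language $\{\cdot,\ld,\rd\}$ that holds in the variety of square-increasing residuated lattices and has no interpolant there, even in the full language.
\end{theorem}

\begin{proof}
Let $\nu=(p\rd x)x$, $\alpha=\nu(\nu\ld q)$, and $\beta=y\ld ypyq$. Since $\nu\leq p$, we have
\[
y\alpha=y\nu(\nu\ld q)\leq y\nu y\nu(\nu\ld q)\leq ypyq,
\]
so $\alpha\leq\beta$ holds.

Let $\m B$ have the order shown on the left of Figure~\ref{f:more}, with $cd=dc=b$ and with every other product of two elements outside $\{\bot,1\}$ equal to $\top$. Any product of three such elements is $\top$, so the product is associative. It is also monotone. Incomparable elements $v,w$ have join $\top$, and $uv\jn uw=\top$ for $u\neq\bot$. Indeed, for $u\neq 1$ one of the two products is $\top$, except in the cases $c1\jn cd=c\jn b=\top$ and $d1\jn dc=d\jn b=\top$. So $\m B$ is a commutative residuated lattice.

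Let $\m C$ consist of $\bot$, $\top$, and an antichain formed by the factors
\[
1,\ r,\ a,\ b,\ ra,\ ar,\ rb,\ rar,\ arb,\ rarb
\]
of the word $rarb$. The product of two factors is their concatenation if this is again a factor, and every other product of elements different from $\bot$ is $\top$. This product is associative because the non-factors form an ideal of the free monoid, and it distributes over joins because concatenation is cancellative. (Residuated lattices on such orders are studied in \cite{GZ}.) Both $\m B$ and $\m C$ are square-increasing, as every element outside $\{\bot,1\}$ has square $\top$.

The set $A=\{\bot,1,a,b,\top\}$ carries a common subalgebra. This is clear for the lattice operations and the product. For the residuals $s\ld t$ and $t\rd s$ with $s,t\in A$, the cases $s\in\{\bot,1\}$ and $t=\top$ are trivial. In the other cases, no product of $s$ with an element outside $\{\bot,1\}$ is below $t$, so in both algebras the residuals are $1$ if $s\leq t$ and $\bot$ otherwise.

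Let $p=a$ and $q=b$. In $\m B$, with $x=c$, we have $a\rd c=1$, so $\nu=c$ and $\alpha=c(c\ld b)=cd=b$. In $\m C$, with $y=r$, we have $\beta=arb$. Neither $b$ nor $\top$ is below $arb$, so \eqref{test} fails.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[el,label=above:$\top$] (t) at (0,2.4) {};
\node[el,label=left:$a$] (a) at (-1.4,1.6) {};
\node[el,label=left:$c$] (c) at (-1.4,0.8) {};
\node[el,label=left:$1$] (u) at (-0.4,1.2) {};
\node[el,label=right:$b$] (b) at (0.4,1.2) {};
\node[el,label=right:$d$] (d) at (1.4,1.2) {};
\node[el,label=below:$\bot$] (o) at (0,0) {};
\draw (t)--(a)--(c)--(o)--(u)--(t)--(b)--(o)--(d)--(t);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}
\node[el,label=right:$\top$] (t) at (0,3.85) {};
\node[el,label=right:$g$] (g) at (0,3.3) {};
\node[el,label=right:$1$] (u) at (0,2.75) {};
\node[el,label=right:$c$] (c) at (0,2.2) {};
\node[el,label=right:$b$] (b) at (0,1.65) {};
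\node[el,label=left:$a$] (a) at (-0.6,1.1) {};
\node[el,label=right:$e$] (e) at (0.6,1.1) {};
\node[el,label=right:$d$] (d) at (0,0.55) {};
\node[el,label=right:$\bot$] (o) at (0,0) {};
\draw (t)--(g)--(u)--(c)--(b)--(a)--(d)--(o);
\draw (b)--(e)--(d);
\end{tikzpicture}
\caption{The orders of the algebras $\m B$ in Theorem~\ref{t:multiplicative} (left) and Theorem~\ref{t:mingle} (right).}
\label{f:more}
\end{figure}

Next we turn to mingle and its generalizations. One algebra of the span is obtained from the standard phase space construction; see \cite{Ter07,GJ13}. Given a commutative monoid $M$ and a family of \emph{basic} subsets of $M$, call a set \emph{closed} if it is an intersection of sets $\{w\mid uw\in D\}$ with $u\in M$ and $D$ basic. The associated closure operator satisfies $\cl(\cl(X)\cl(Y))=\cl(XY)$. The closed sets, ordered by inclusion, form a commutative residuated lattice with product $\cl(XY)$, unit $\cl(\{1\})$, and residual $X\ld Y=\{w\mid Xw\subseteq Y\}$.

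\begin{theorem}\label{t:mingle}
Let $m>n\geq 1$. The CIP fails for every variety that satisfies $x^m\leq x^n$ and contains all commutative residuated lattices satisfying $x^{n+1}\leq x^n$. In particular, it fails for (commutative) square-decreasing residuated lattices.
\end{theorem}

\begin{proof}
Let $\mu$ be the join of all products of $n$ factors from $\{y,1\jn z\}$ in which both factors occur. For $n=1$, joinands containing $\mu$ are to be omitted. Put
\[
\theta=1\jn(x\mt z),\qquad\eta=p\mt\theta^n\ld q,\qquad\alpha=\theta\eta,\qquad\beta=y^n\ld(y^np\jn q\jn\mu p).
\]
Since $1\leq\theta\leq 1\jn z$, we have
\[
y^n\theta\leq(y\jn\theta)^{n+1}\leq(y\jn\theta)^m\leq(y\jn\theta)^n\leq y^n\jn\theta^n\jn\mu.
\]
Multiplying on the right by $\eta$ gives $y^n\alpha\leq y^np\jn q\jn\mu p$, so $\alpha\leq\beta$ holds.

Let $\m B$ have the order shown on the right of Figure~\ref{f:more} and the following commutative product. Any two elements of $[\bot,c]$ have product $\bot$, the product on $\{1,g,\top\}$ is the join, and
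\[
gd=ge=e,\qquad ga=gb=gc=c,\qquad\top s=c\quad\text{for }\bot<s\leq c.
\]
These equations define an action of the monoid $\{1,g,\top\}$ on $[\bot,c]$, so the product is associative. It is monotone and respects $a\jn e=b$, the only join of incomparable elements. Thus $\m B$ is a residuated lattice. It is square-decreasing, so it belongs to the variety.

The chain $A=\{\bot,a,b,c,1,\top\}$ is closed under products. The least elements of $A$ above $d,e,g$ are $a,b,\top$, respectively, and each $s\in A$ other than $1$ satisfies $sd=sa$, $se=sb$, and $sg=s\top$. Hence $A$ is also closed under residuals, and carries a subalgebra $\m A$.

Let $M$ be the monoid $\langle A,\cdot\rangle\times\langle\mathbb N,+\rangle$. We call the second coordinate the \emph{degree}, and identify $(s,0)$ with $s$. Let $\m C$ be the algebra of closed sets for the basic sets
\begin{align*}
D_t&=\{(s,0)\mid s\leq t\}\qquad(t\in A),\\
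G&=\{(s,0)\mid s\leq b\}\cup\{(s,n)\mid s\leq a\}\cup\{(s,j)\mid j\notin\{0,n\}\}.
\end{align*}
Every closed set is downward closed in the first coordinate, so $D_t=\cl(\{t\})$. Also $D_s\ld D_t=D_{s\ld t}$. As $\m A$ is a chain, it follows that $t\mapsto D_t$ embeds $\m A$ into $\m C$.

We claim that $\m C$ satisfies $x^{n+1}\leq x^n$. It suffices to show, for $D$ basic and $u,w_0,\dots,w_n\in M$, that if $uw_{i_1}\cdots w_{i_n}\in D$ for all $i_1,\dots,i_n\in\{0,\dots,n\}$, then $w=uw_0\cdots w_n$ lies in $D$. Suppose first that two of the $w_i$ have degree $0$, say $w_0\leq w_1$ in $\m A$. Then $w_0w_1\leq w_1^2\leq w_1$, and $w\in D$ follows from $uw_1\cdots w_n\in D$. Otherwise we may assume that $w_1,\dots,w_n$ have positive degree, which forces $D=G$. If the degree of $w$ exceeds $n$, then $w\in G$. If not, then $u$ and $w_0$ have degree $0$. When $w_0\leq 1$, we again use $uw_1\cdots w_n\in G$. When $w_0=\top$, the assumption $uw_0^n\in G$ gives $u\top\leq b$, so $u=\bot$ and $w=(\bot,n)\in G$. This proves the claim.

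Let $p=a$, $q=b$, and $z=\top$. In $\m B$, with $x=g$, we have $\theta=g$, $\eta=a\mt e=d$, and $\alpha=e$. So every element of $A$ above the value of $\alpha$ is at least $b$. In $\m C$, with $y=\cl(\{(1,1)\})$, we have
\[
y^np\jn q\jn\mu p=\cl\bigl(\{(a,n),(b,0)\}\cup\{(c,j)\mid 0<j<n\}\bigr)\subseteq G,
\]
whereas $y^nD_b$ contains $(b,n)\notin G$. So $D_b$ is not below the value of $\beta$, and \eqref{test} fails.
\end{proof}

In the presence of weakening we can treat all simple structural rules at once. A \emph{word} is a possibly empty product of variables, and it is \emph{linear} if no variable is repeated. A \emph{simple equation} is an inequality
\[
x_1\cdots x_n\leq t_1\jn\cdots\jn t_l,
\]
where $l\geq 1$, the $x_i$ are distinct, and the $t_j$ are words in $x_1,\dots,x_n$. We call a variety \emph{structural} if it is defined relative to $\RL$ by simple equations. These are the nontrivial varieties defined by equations in the language $\{\jn,\cdot,1\}$, and they correspond to cut-free extensions of FL by simple structural rules \cite{GJ13}. Every structural variety contains $\Br$.

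Fix a structural variety $\V\subseteq\IRL$. For a word $w$ and a finite nonempty set $T$ of words, write $w\vdash T$ if $\V\models w\leq\bigvee T$. For $k\geq 1$, put
\[
\Delta_k=\{y_jy_i\mid 1\leq i\leq j\leq k\}.
\]
Let $M_k$ be the monoid with zero $\bot$ generated by $b_1,\dots,b_k$ and a central element $a$, subject to $b_jb_i=\bot$ for $i\leq j$. Its nonzero elements are the products $b_{i_1}\cdots b_{i_l}a^n$ with $i_1<\dots<i_l$. Set $v\leq w$ if $v=\bot$ or $w$ arises from $v$ by deleting letters. The product is monotone, so the nonempty downsets of $M_k$ form an integral residuated lattice $\m P_k$. We identify elements of $M_k$ with their principal downsets. Omitting the generator $a$ gives a monoid $M_k^-$ and a residuated lattice $\m U_k$ in the same way. Since joins are unions, $\m P_k$ or $\m U_k$ satisfies a simple equation exactly when, for all $w_1,\dots,w_n$ in the respective monoid, $w_1\cdots w_n\leq t_j(w_1,\dots,w_n)$ for some $j$.

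\begin{lemma}\label{l:members}
If $y_1\cdots y_k\nvdash\Delta_k$, then $\m U_k\in\V$. If, moreover, $\V$ is defined by simple equations containing only linear words, then $\m P_k\in\V$.
\end{lemma}

\begin{proof}
Suppose that $\m U_k\notin\V$. Then there are a simple equation $x_1\cdots x_n\vdash T$ and $w_1,\dots,w_n\in M_k^-$ such that $w=w_1\cdots w_n\nleq t(w_1,\dots,w_n)$ for all $t\in T$. In particular $w\neq\bot$, so $w$ is a string of letters $b_i$ with strictly increasing indices. Each string $t(w_1,\dots,w_n)$ uses only letters of $w$ but does not arise from $w$ by deletion, so it has a factor $b_jb_i$ with $i\leq j$. Replacing each $b_i$ by $y_i$ and using integrality, we get $y_1\cdots y_k\vdash\Delta_k$.

For the second statement, consider a defining equation $x_1\cdots x_n\vdash T$ and elements $w_ia^{m_i}$ with $w_i\in M_k^-$. Choose $t\in T$ with $w_1\cdots w_n\leq t(w_1,\dots,w_n)$. Since $t$ is linear, evaluating it at the $w_ia^{m_i}$ introduces at most $m_1+\dots+m_n$ copies of $a$, so the inequality is preserved.
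\end{proof}

The next lemma uses \eqref{test} to remove joinands from valid inequalities.

\begin{lemma}\label{l:elimination}
Suppose that $\V$ has the CIP and that $uy_1\cdots y_kv\vdash T$, where the words $u,v$ contain none of $y_1,\dots,y_k$. For a term $s$, obtain $T[s]$ from $T$ by discarding every word in which an occurrence of $y_j$ precedes an occurrence of $y_i$ for some $i\leq j$, and replacing each $y_i$ by $s$ in the remaining words.
\begin{enumerate}
\item[\textup{(i)}] If $\m U_k\in\V$, then $uv\vdash T[1]$.
\item[\textup{(ii)}] If $\m P_k\in\V$, then $up^kv\vdash T[p]$, where $p$ is a new variable.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases some word remains, as one sees by evaluating each $y_i$ at $b_i$ and the other variables at $1$. We first prove (ii). Let $z$ be another new variable, and put
\[
\eta_i=p\mt y_i\mt\bigwedge_{j\geq i}y_j\ld z,\qquad\alpha=\eta_1\cdots\eta_k,\qquad\beta=\Bigl(u\ld\bigl(z\jn\bigvee T[p]\bigr)\Bigr)\rd v.
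\]
Then $\eta_i\leq p$, and $\eta_j\eta_i\leq z$ for $i\leq j$. Substitute $\eta_i$ for $y_i$ in the given inequality. By integrality, each discarded word becomes a term below $z$, and each remaining word becomes a term below the corresponding member of $T[p]$. Hence $\V\models\alpha\leq\beta$.

The chain $A=\{\bot\}\cup\{a^n\mid n\in\mathbb N\}$ carries a subalgebra $\m A$ of $\m P_k$, since $a$ is central, $a^m\ld a^n=a^{\max(n-m,0)}$, and $a^m\ld\bot=\bot$. Let $p=a$ and $z=\bot$. In $\m P_k$, with $y_i=b_ia$, we have $\eta_i=b_ia$ and $\alpha=b_1\cdots b_ka^k$. The least element of $A$ above this value is $a^k$.

Suppose that $up^kv\leq\bigvee T[p]$ fails in $\m E\in\V$ under an assignment $x\mapsto e_x$. We may assume that $\m E$ is complete: its lattice ideals, including the empty one, form a complete residuated lattice that satisfies the same simple equations, and the principal ideal embedding preserves $\jn$, $\cdot$, and $1$. Define $h\colon A\to E$ by $h(a^n)=e_p^n$ and $h(\bot)=\bot$. This is a monotone monoid homomorphism, so
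\[
C=\{(s,e)\in A\times E\mid e\leq h(s)\}
\]
contains $(1,1)$ and is closed under products and arbitrary joins. Hence it carries a residuated lattice $\m C$, which satisfies all simple equations true in $\m A\times\m E$ and thus lies in $\V$. The map $\iota(s)=(s,h(s))$ preserves the lattice operations, the product, and $1$. It also preserves residuals, because an element $(s,e)$ of $C$ is below $\iota(t)$ exactly when $s\leq t$. So $\iota$ embeds $\m A$ into $\m C$.

Evaluate $\beta$ in $\m C$ at $p=\iota(a)$, $z=\iota(\bot)$, and $x=(1,e_x)$ for its other variables $x$. By \eqref{test}, its value is above $\iota(a)^k$. Thus $up^kv\leq\bigvee T[p]$ holds in $\m C$ under this assignment. Projecting to the second coordinate gives a contradiction.

For (i), repeat the argument with $\m U_k$ in place of $\m P_k$, taking $a=1$, $A=\{\bot,1\}$, and $e_p=1$.
\end{proof}

\begin{theorem}\label{t:integral}
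The structural varieties of integral residuated lattices with the CIP are exactly $\IRL$, $\CIRL$, and $\Br$.
\end{theorem}

\begin{proof}
These three varieties have the CIP \cite{OK85,GJKO07,Mak77}. Suppose that $\V$ has the CIP and is neither $\IRL$ nor $\Br$. Then $x\nvdash\{x^2\}$, so $\m U_1\in\V$ by Lemma~\ref{l:members}.

We first show that $\CIRL\subseteq\V$. Let $x_1\cdots x_n\vdash T$ be a simple equation. If $T$ contained no linear word, integrality would give $x_1\cdots x_n\vdash\{x_1^2,\dots,x_n^2\}$. Applying Lemma~\ref{l:elimination}(i) with $k=1$ to $x_n,\dots,x_2$ in turn would then give $x_1\vdash\{x_1^2\}$, which is false. So $T$ contains a linear word, and the equation holds in $\CIRL$.

In particular, $\m P_1\in\V$. Applying Lemma~\ref{l:elimination}(ii) with $k=1$ to each variable in turn shows that a valid simple equation remains valid when all its non-linear words are deleted. Hence $\V$ is defined by simple equations containing only linear words.

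Since $\V\neq\IRL$, there is a simple equation $y_1\cdots y_n\vdash T$ such that no word of $T$ arises from $y_1\cdots y_n$ by deletion. By integrality, $y_1\cdots y_n\vdash\Delta_n$. Let $k+1$ be the least $n$ for which the latter holds. Then $k\geq 1$, and $\m P_k\in\V$ by Lemma~\ref{l:members}. Renaming the variables and deleting the square of the first one, we have
\[
xy_1\cdots y_k\vdash\{y_1x,\dots,y_kx\}\cup\Delta_k.
\]
Lemma~\ref{l:elimination}(ii) yields $xp^k\vdash\{px\}$. Substituting $z_1\jn\cdots\jn z_k$ for $p$ shows that
\[
xz_1\cdots z_l\vdash\{z_1x,\dots,z_lx\}
\]
holds for $l=k$. Let $l\geq 1$ be least such that it holds, and suppose that $l\geq 2$. Then $k\geq 2$, so $y_1y_2\nvdash\Delta_2$ and $\m U_2\in\V$. Substituting $xy_1$ for $x$ and $y_2$ for $z_1$ gives
\[
xy_1y_2z_2\cdots z_l\vdash\{y_2xy_1,\ z_2xy_1,\dots,z_lxy_1\}.
\]
By Lemma~\ref{l:elimination}(i), $xz_2\cdots z_l\vdash\{z_2x,\dots,z_lx\}$, contrary to the choice of $l$. So $l=1$, that is, $\V$ is commutative. Therefore $\V=\CIRL$.
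\end{proof}

\begin{remark}
In the spans used for Theorems~\ref{t:contraction}, \ref{t:multiplicative}, and~\ref{t:integral}, the three algebras have the same bounds. Hence these failures of the CIP persist if constants for the bounds, or the axiom $0\leq x$, are added. In particular, the only extensions of \FL{w} by simple structural rules that have the CIP are \FL{w}, \FL{ew}, and intuitionistic logic.
\end{remark}

Together, our results also cover all combinations of the knotted rules of \cite{HOS94}. A \emph{knotted inequality} has the form $x^m\leq x^n$ with $m\geq 1$, $n\geq 0$, and $m\neq n$. It is equivalent to the simple equation bounding $x_1\cdots x_m$ by the join of all words of length $n$ in $x_1,\dots,x_m$. For $n=0$ it is equivalent to integrality.

\begin{theorem}\label{t:knotted}
A variety defined relative to $\RL$ by a set of knotted inequalities has the CIP if and only if it is $\RL$, $\IRL$, or $\Br$.
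\end{theorem}

\begin{proof}
These three varieties have the CIP \cite{GJKO07,Mak77}. Conversely, suppose that $\V$ has the CIP and is defined by a nonempty set $K$ of knotted inequalities.

We first show that $\V\cap\IRL$ has the CIP. For $\m R\in\V$, the elements below $1$ form a member of $\V\cap\IRL$, with residuals $1\mt x\ld y$ and $1\mt y\rd x$. For a term $\alpha$, let $\alpha^-$ result from replacing every variable and every residual by its meet with $1$ (and also $0$, in the pointed case). If $\alpha\leq\beta$ holds in $\V\cap\IRL$, then $\alpha^-\leq\beta^-$ holds in $\V$. An interpolant for the latter also interpolates $\alpha\leq\beta$ in $\V\cap\IRL$, where $\alpha^-\approx\alpha$ and $\beta^-\approx\beta$ hold.

Suppose that $K$ contains $x\leq x^n$ for some $n\geq 2$. Then $\V$ satisfies \eqref{neg}, so by Theorem~\ref{t:contraction} it does not contain all idempotent residuated lattices. Hence some member of $K$ has right exponent $0$. Thus $\V$ is integral and satisfies $x\leq x^n\leq x^2$, so $\V=\Br$.

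Otherwise $\m U_1\in\V$, since $\m U_1$ is integral and satisfies $x^2\approx x^3$. So $\V\cap\IRL\neq\Br$, and Theorem~\ref{t:integral} gives $\CIRL\subseteq\V$. The powers of $a$ in $\m P_1$ are strictly decreasing, so $m>n$ for every member $x^m\leq x^n$ of $K$. Choose one with $n$ least. Then $x^{n+1}\leq x^n$ implies all members of $K$, so $n\geq 1$ is excluded by Theorem~\ref{t:mingle}. Hence $n=0$ and $\V=\IRL$.
\end{proof}

Table~\ref{tab} lists the status of the CIP for the most familiar of these varieties, with the entries proved here in bold.

\begin{table}[ht]
\centering
\caption{Craig interpolation and structural rules}\label{tab}
\medskip
\begin{tabular}{lcc}\toprule
Residuated lattices & CIP & CIP with exchange\\ \midrule
all & yes\textsuperscript{\cite{GJKO07}} & yes\textsuperscript{\cite{GJKO07}}\\
integral & yes\textsuperscript{\cite{GJKO07}} & yes\textsuperscript{\cite{OK85}}\\
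square-increasing & \textbf{no}\textsuperscript{Thm.~\ref{t:contraction}} & yes\textsuperscript{\cite{GJKO07}}\\
involutive square-increasing & \textbf{no}\textsuperscript{Thm.~\ref{t:involutive}} & yes\textsuperscript{\cite{GJKO07}}\\
idempotent & \textbf{no}\textsuperscript{Thm.~\ref{t:contraction}} & yes\textsuperscript{\cite{Kam02}}\\
square-decreasing & \textbf{no}\textsuperscript{Thm.~\ref{t:mingle}} & \textbf{no}\textsuperscript{Thm.~\ref{t:mingle}}\\
integral with $x^n\approx x^{n+1}$, $n\geq 2$ & \textbf{no}\textsuperscript{Thm.~\ref{t:integral}} & \textbf{no}\textsuperscript{Thm.~\ref{t:integral}}\\ \bottomrule
\end{tabular}
\end{table}

The first step in the proof of Theorem~\ref{t:knotted} works for every structural variety $\V$. So if $\V$ has the CIP, then $\V\cap\IRL$ is one of the three varieties of Theorem~\ref{t:integral}. We do not have a full classification of the non-integral structural varieties with the CIP.

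\begin{problem}
Are $\RL$ and $\IRL$ the only non-commutative structural varieties with the Craig interpolation property?
\end{problem}

\end{document}
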